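\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Filter}{\textsf{Filter}}
\newcommand{\Walk}{\textsf{Walk}}
\newcommand{\Pass}{\textsf{Pass}}
\newcommand{\Accepted}{\textsf{Accepted}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{cond}{Condition $(\star)$}

\title{Lazy Proposals in Local and Exact Sampling\\
(Local Access to Uniformly Random Colorings with Fewer Colors)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to compute single entries of an exactly uniform proper $q$-coloring of an $n$-vertex graph of maximum degree $\Delta$. Since the work of Jerrum and of Salas and Sokal, it has been known that $(2+\delta)\Delta$ colors suffice to sample a whole coloring approximately in nearly linear time. Local algorithms have needed many more: $65\Delta$ colors for a cost polynomial in $\Delta$, and $9\Delta$ colors for a cost of about $n^{0.68}$. Exact sampling in nearly linear time has needed $2.5\Delta$ colors.

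We close these gaps with the Lazy Local Filter algorithm. It builds on the lazy proposals that Feng, Hayes and Yin used to break symmetry in distributed sampling. It gives a memoryless local computation algorithm for an exactly uniform coloring, with $\Delta^{O(1)}\log n$ probes per query with high probability. With memory, a query takes $O(\Delta)$ expected time, and an exact sample of the whole coloring takes $O(n\min\{\Delta,\sqrt n\})$ expected time. The hidden constants depend only on $\delta>0$, and the bounds hold in each of two regimes:
\begin{itemize}
\item $q\ge(2+\delta)\Delta$, for all graphs and all $\Delta$;
\item $q\ge(\alpha^*+\delta)\Delta$, where $\alpha^*=\e^{1/\alpha^*}\approx1.763$, for triangle-free graphs with $\Delta\ge\Delta_0(\delta)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree at most $\Delta$, and let $\mu$ be the uniform distribution on its proper $q$-colorings. The classical benchmark for sampling from $\mu$ is due to Jerrum~\cite{Jer} and to Salas and Sokal~\cite{SS}: if $q\ge(2+\delta)\Delta$, then $O(n\log n)$ steps of the Glauber dynamics bring any coloring close to $\mu$. For graphs without short cycles, the classical benchmark is $\alpha^*\Delta$~\cite{DF,GMP}. For approximate sampling in polynomial time on general graphs, the constant $2$ was lowered to $11/6$~\cite{Vig}, and for large $\Delta$ to $1.809$~\cite{CV} and very recently to $1+1/\e$~\cite{Yang}.

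A Markov chain colors the whole graph, and its output is only close to $\mu$. One may ask for more. An \emph{exact} sampler has no error. A \emph{local} sampler reports the colors of the vertices that a user asks about, at a small cost for each. The strongest form of locality is a \emph{local computation algorithm} (LCA)~\cite{RTVX}. It remembers nothing between queries, so its answers must be kept consistent by a shared random tape alone.

Under these requirements the known algorithms stop well short of Jerrum's bound. Liu, Wang and Yin~\cite{LWY} ask whether local sampling inherently needs a much stronger condition than global sampling. Three approaches have been taken.

\vspace{6pt}
\noindent\emph{Coupling from the past:}
Huber's bounding chain~\cite{Hub} samples exactly with about $\Delta^2$ colors. This was improved to $3\Delta$~\cite{BC}, to $(8/3+o(1))\Delta$~\cite{JSS}, and to $(2.5+o(1))\Delta$~\cite{DLYZ}. The last paper also shows that $2.5\Delta$ is a barrier for contracting bounding chains. By a different method, time $O(n\Delta)$ is possible when $q>3.637\Delta+1$~\cite{BH}. A general reduction~\cite{GLMP} turns a rapidly mixing chain into an exact sampler, but for colorings its time bound is at least quadratic. All of these algorithms are global.

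\vspace{6pt}
\noindent\emph{Local simulation of parallel chains:}
Feng, Hayes and Yin~\cite{FHY}, and independently Fischer and Ghaffari~\cite{FG}, gave a parallel chain that mixes in $O(\log n)$ rounds when $q\ge(2+\delta)\Delta$. Their key idea is laziness: in each round, only a small constant fraction of the vertices propose a color. Biswas, Rubinfeld and Yodpinyanee~\cite{BRY} simulated such a chain locally. For $q\ge9\Delta$ and error $\epsilon$, they answer a query in time $\tilde O(\Delta(n/\epsilon)^{0.68})$. The cost is a power of $n$ because the explored region grows geometrically over $\Theta(\log n)$ rounds.

\vspace{6pt}
\noindent\emph{Backward deduction:}
The samplers of Anand and Jerrum~\cite{AJ} and of Feng et al.~\cite{FGWWY} resolve a spin by a recursion that must die out. Liu, Wang and Yin~\cite{LWY} combined this approach with Bernoulli factories. They obtained an exact local sampler with expected cost $O(\Delta^2q)$ per vertex when $q\ge65\Delta$. To our knowledge, this is the best previous threshold for a local sampler with cost polynomial in $\Delta$.

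\subsection{Main results}

We give exact local samplers at both classical thresholds, with no bound on the degree.

\begin{cond}
For a constant $\delta>0$, one of the following holds:
\begin{itemize}
\item[(a)] $q\ge(2+\delta)\Delta$;
\item[(b)] $G$ is triangle-free, $\Delta\ge\Delta_0(\delta)$, and $q\ge(\alpha^*+\delta)\Delta$.
\end{itemize}
\end{cond}

A \emph{neighbor probe} returns the $k$-th neighbor of a given vertex, or reports that there is none. A \emph{pair probe} tests whether two vertices are adjacent. Real arithmetic, $\exp$, $\ln$ and uniform random draws have unit cost. Throughout, constants hidden by $O(\cdot)$ depend only on $\delta$.

\begin{theorem}\label{thm:exact}
Assume Condition $(\star)$. There is an algorithm that answers any adaptively chosen sequence of queries $v_1,v_2,\dots$ with colors distributed exactly as $X(v_1),X(v_2),\dots$ for $X\sim\mu$. It uses only neighbor probes, and each query takes expected time $O(\Delta)$. If pair probes are also available, a complete sample from $\mu$ takes expected time $O(n\min\{\Delta,\sqrt n\})$.
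\end{theorem}

This lowers the threshold for local sampling from $65\Delta$ to $(2+\delta)\Delta$, and reduces the cost from $O(\Delta^2q)$ to $O(\Delta)$. It also takes exact sampling in linear time below $2.5\Delta$. For $\Delta\gg\sqrt n$, the time is sublinear in $n\Delta$. The worst-case bound $O(n^{3/2})$ is optimal, since finding any proper coloring with $O(\Delta)$ colors takes $\Omega(n^{3/2})$ probes~\cite{ACK}.

The algorithm of Theorem~\ref{thm:exact} stores its earlier answers. Our second result needs no memory.

\begin{theorem}\label{thm:lca}
Assume Condition $(\star)$. There is a coloring $X$, determined by $G$ and a shared random tape, whose law is exactly $\mu$, and an LCA that returns $X(v)$ on query $v$. For every $v$ and every $t\ge1$, with probability at least $1-\e^{-t}$ the query makes at most $(2\Delta)^{O(1)}\,t$ neighbor probes and takes time polynomial in $\Delta$ and $t$.
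\end{theorem}

Taking $t=\ln(n/\epsilon)$ bounds the cost of all $n$ queries at once, with probability $1-\epsilon$. Compared with~\cite{BRY}, the dependence on $n$ drops from polynomial to logarithmic, the threshold drops from $9\Delta$ to $(2+\delta)\Delta$, and the sample is exact.

We note two limitations. The constants, including the exponent of $\Delta$ in Theorem~\ref{thm:lca}, grow very quickly as $\delta\to0$. Also, on general graphs we do not reach the thresholds of~\cite{Vig,CV,Yang} for approximate global sampling.

The proofs use the lazy proposals of~\cite{FHY,FG} twice. The first use is an interpolation. Let each vertex be active with probability $\theta$, let the active vertices propose colors, and condition on there being no conflict. This distribution is trivial at $\theta=0$ and equals $\mu$ at $\theta=1$. We estimate the derivative in $\theta$ of its marginals by a short random walk. This lets us toss an exact coin for a marginal at activeness $\theta$, using coins at random smaller values of $\theta$. The recursion may branch heavily, but it runs for one unit of $\theta$ at a rate independent of $\Delta$, so its expected size is constant.

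The second use is symmetry breaking. With these coins as filters, an accepted proposal never has to be revised. Then $O(\log\Delta)$ lazy rounds color almost every vertex, and laziness keeps the dependencies inside a round subcritical.

Several tools come from earlier work. The telescoping product in Section~\ref{sec:recursion} is that of Gamarnik and Katz~\cite{GK}, in the two-color form used by Liu, Sinclair and Srivastava~\cite{LSS}. The estimate for triangle-free graphs adapts~\cite{DF,GMP}. Poisson coins appear in~\cite{BR}, and branching representations of differential equations in~\cite{McK}. Local simulation of a sequential process is due to Nguyen and Onak~\cite{NO}, and finishing on small components goes back to Beck~\cite{Beck}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:alg} presents the algorithm, states the guarantee for its filter, and derives Theorem~\ref{thm:exact}. Section~\ref{sec:lca} derives Theorem~\ref{thm:lca}. Section~\ref{sec:lu} proves a local uniformity property, from which Section~\ref{sec:filter} constructs the filter.

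\section{Preliminaries}\label{sec:prelim}

\subsection{Graph colorings}

Let $V=\{1,\dots,n\}$, and let $\Gamma(v)$ be the set of neighbors of $v$. We assume $\Delta\ge1$, so Condition $(\star)$ gives $q\ge\Delta+1$.

An \emph{instance} $I=(U,L)$ consists of a set $U\subseteq V$ and a list $L(u)\subseteq[q]$ for each $u\in U$. Write $d_I(u)=|\Gamma(u)\cap U|$. The instance is \emph{valid} if
\[
|L(u)|\ge q-\Delta+d_I(u)\qquad\text{for all }u\in U.
\]
A valid instance has a proper list coloring, by the greedy algorithm. Let $\mu_{I,v}$ be the law of the color of $v$ in a uniformly random one.

For $v\in U$ and $c\in[q]\cup\{0\}$, the instance $I^{v,c}$ is obtained by deleting $v$ and removing $c$ from the lists of its neighbors. For $c=0$, no color is removed. This operation preserves validity, because each neighbor loses one unit of degree and at most one color.

A proper partial coloring $\tau$ therefore defines a valid instance $I_\tau$. Its vertices are the uncolored ones, and its lists consist of the colors that $\tau$ does not use on neighbors. The list colorings of $I_\tau$ are exactly the proper extensions of $\tau$.

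An \emph{instance query} is a question of the form ``is $x\in U$?'' or, for $x\in U$, ``is $c\in L(x)$?''.

\subsection{Light tails and Bernoulli factories}

Call a random variable $N\ge0$ \emph{$C$-light} if $\E\,\e^{N/C}\le\e$. By the inequalities of Jensen and Markov, this implies
\begin{equation}\label{eq:light}
\E\,\e^{\lambda N}\le\e^{C\lambda}\quad(0\le\lambda\le1/C),
\qquad
\Pr[N\ge C(1+t)]\le\e^{-t}.
\end{equation}
Conversely, an exponential tail bound implies lightness, with $C$ depending only on the constants in that bound.

\begin{lemma}\label{lem:compose}
Suppose that a procedure runs $N$ subroutines in sequence, deciding from the past whether to run another. Suppose that $N$ is $C_1$-light with $C_1\ge1$, and that the cost of each subroutine is $C_2$-light given the past. Then the total cost $T$ is $2C_1C_2$-light.
\end{lemma}

\begin{proof}
Let $T_i$ be the cost of the $i$-th subroutine. The process $\exp\big(\sum_{i\le\min(k,N)}(T_i/C_2-1)\big)$ is a supermartingale in $k$, so $\E\,\e^{T/C_2-N}\le1$. By Cauchy--Schwarz and Jensen,
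\[
\E\,\e^{T/(2C_1C_2)}\le\big(\E\,\e^{(T/C_2-N)/C_1}\big)^{1/2}\big(\E\,\e^{N/C_1}\big)^{1/2}\le\e^{1/2}.\qedhere
\]
\end{proof}

A \emph{coin of bias $x$} returns independent bits, each equal to $1$ (heads) with probability $x$. We need to divide unknown biases. Factories of this kind are due to Nacu and Peres~\cite{NP}. We include a short construction that also controls the running time. It uses the sequential estimator of Girshick, Mosteller and Savage~\cite{GMS}.

\begin{lemma}\label{lem:ratio}
For each $\eta\in(0,1)$ there is a procedure that, given coins of unknown biases $x,y$ with $y\ge\eta$ and $x\le(1-\eta)y$, tosses a coin of bias $x/y$. Its number of steps is $C$-light, where $C$ depends only on $\eta$.
\end{lemma}

\begin{proof}
We first produce bias $Ax$ from bias $x$, for a constant $A\ge1$ with $Ax\le1-\eta$. Put $A'=A/(1-\eta/2)$, $h=\lceil A'\rceil$ and $\ell=\lceil2h/\eta\rceil$. Thin the coin to bias $x'=A'x/h$.

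Start a walk at $\ell$. Move up by $h-1$ on heads and down by $1$ on tails, and stop on reaching $0$. The drift is $hx'-1\le-\eta/2$, so the stopping time $N$ has an exponential tail by Hoeffding's inequality. If there were $s$ heads, then $N=\ell+hs$.

By the hitting time theorem~\cite{HK}, exactly $\frac\ell N\binom Ns$ toss sequences stop at time $N$. By the same theorem, $\frac{\ell+h-1}{N-1}\binom{N-1}{s-1}$ of them begin with heads. These sequences are equally likely, so the conditional probability given $N$ that the first toss was heads is
\[
g=\frac{(\ell+h-1)\,s}{\ell\,(N-1)}.
\]
Hence $\E g=x'$. Since $N-1\ge hs$, we have $hg\le1+h/\ell\le1+\eta/2$. Return $1$ with probability $(1-\eta/2)hg\le1$. The resulting bias is $(1-\eta/2)hx'=Ax$.

Now put $a=\eta/2$. Since $z=(1-y)/(1-a)\le1-a$, the first part gives a coin of bias $z$. Draw $k\ge0$ with probability $a(1-a)^k$, then toss $k$ coins of bias $z$ and one of bias $x$. All show heads with probability $xa/(1-(1-a)z)=ax/y$. Apply the first part again with $A=1/a$. Lemma~\ref{lem:compose} bounds the cost.
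\end{proof}

\section{The Lazy Local Filter Algorithm}\label{sec:alg}

The algorithm passes uniform proposals through a filter, which accepts a color with probability proportional to its true conditional marginal. The following theorem is proved in Section~\ref{sec:filter}.

\begin{theorem}[the filter]\label{thm:filter}
Under Condition $(\star)$, there are constants $\gamma\in(0,1/2]$ and $C\ge1$, depending only on $\delta$, and a procedure $\Filter(I,v,c)$ with the following properties for every valid $I=(U,L)$, $v\in V$ and $c\in[q]$.
\begin{enumerate}
\item If $v\notin U$, it returns $0$. Otherwise it returns $1$ with probability exactly $\gamma q\,\mu_{I,v}(c)$.
\item It accesses $I$ only through instance queries. For a $C$-light random variable $N$, it makes at most $N$ instance queries and $O(N^2)$ further operations and probes. Its probes can be answered from the adjacency lists of at most $N$ vertices.
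\end{enumerate}
\end{theorem}

Thus a uniform proposal at an uncolored vertex is accepted with probability $\gamma$, whatever the instance, and an accepted color has law $\mu_{I,v}$. Set
\[
p=\frac1{16C},\qquad K=\Big\lceil\frac{\ln(\e^2\Delta)}{p\gamma}\Big\rceil .
\]
Algorithm~\ref{alg:main} runs $K$ lazy rounds and then completes the coloring. We describe it globally here, and evaluate it locally in Section~\ref{sec:lca}.

\begin{algorithm}[ht]
let $\tau$ be the empty partial coloring\;
\For{$i=1$ \KwTo $K$}{
  each $v\in V$ independently becomes active with probability $p$\;
  \ForEach{active $v$, in increasing order}{
    propose a uniform $c\in[q]$\;
    \lIf{$\Filter(I_\tau,v,c)=1$}{$\tau(v)\gets c$}
  }
}
\ForEach{connected component $\mathcal C$ of the uncolored vertices}{
  \ForEach{$v\in\mathcal C$, in increasing order}{
    propose uniform colors $c$ until $\Filter(I_\tau|_{\mathcal C},v,c)=1$, then set $\tau(v)\gets c$\;
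  }
}
\Return $X=\tau$\;
\caption{The Lazy Local Filter algorithm}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:correct}
The output of Algorithm~\ref{alg:main} has law $\mu$. For each $v$, let $\mathcal C_v$ be its component among the vertices left uncolored by the $K$ rounds, with $\mathcal C_v=\emptyset$ if $v$ is colored. Then $\Pr[|\mathcal C_v|\ge k]\le\e^{-k}$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $\mu^\tau$ be the uniform distribution on proper extensions of $\tau$. When an uncolored vertex $v$ has its turn in a round, it stays uncolored with probability $1-p\gamma$. Otherwise it receives a color drawn from $\mu_{I_\tau,v}$. In the completion phase, the restriction $I_\tau|_{\mathcal C}$ is valid and has the same marginal at $v$ as $I_\tau$, so $v$ again receives a color from $\mu_{I_\tau,v}$.

Hence $\mu^\tau(\sigma)$ is a martingale for each fixed coloring $\sigma$. It starts at $\mu(\sigma)$ and ends at $\mathbf 1[X=\sigma]$. This proves the first statement.

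By the chain rule, a fixed set of $k$ vertices stays uncolored with probability $(1-p\gamma)^{Kk}\le(\e^2\Delta)^{-k}$. At most $(\e\Delta)^{k-1}$ connected sets of size $k$ contain $v$~\cite{BCKL}. A union bound proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Store the answers given so far as $\tau$. On a new query $v$, propose uniform colors until $\Filter(I_\tau,v,c)=1$. The answer has law $\mu_{I_\tau,v}$, so the joint law of the answers is correct.

The number of proposals is geometric with mean $1/\gamma$. By Lemma~\ref{lem:compose}, the sum $N_v$ of the variables $N$ over these proposals is $O(1)$-light given $\tau$. Each instance query or pair probe can be answered by scanning one adjacency list. So the time is $O(\Delta N_v^2)$, whose expectation is $O(\Delta)$.

With pair probes, we may instead store the color classes of $\tau$, and test whether $c\in L(x)$ by probing $x$ against the class of $c$. Let $s_c$ be the final size of that class, and let $s=\max_cs_c$. The expected time per vertex is then $O(1+\E s)$.

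Theorem~\ref{thm:filter}(1) implies $\mu_{I,v}(c)\le1/(\gamma q)$. Hence $\E\,\e^{s_c}\le\e^{y}$ with $y=2n/(\gamma q)$, and
\[
\E\,\e^{s}\le1+q(\e^y-1)\le1+(2n/\gamma)\e^y.
\]
By Jensen's inequality, $\E s=O(n/q+\log n)$. Use the first implementation if $\Delta\le\sqrt n$, and the second otherwise.
\end{proof}

\section{Local Computation without Memory}\label{sec:lca}

In this section we prove Theorem~\ref{thm:lca}. A \emph{slot} is a pair $e=(i,v)\in[K]\times V$, where $i$ is its \emph{round}. Slots are ordered lexicographically, as in Algorithm~\ref{alg:main}.

The shared tape gives each slot an independent \emph{mark} $c_e$. The mark is $0$ with probability $1-p$, and otherwise is a uniform color, in which case the slot is \emph{active}. The tape also gives each slot an independent \emph{seed} for its filter, and each vertex a separate seed for the completion phase. The output $X$ is a function of $G$ and this tape.

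\paragraph{The local procedure:}
For an active slot $e=(i,v)$, the procedure $\Accepted(e)$ runs $\Filter(I_\tau,v,c_e)$ with the seed of $e$, where $\tau$ is the partial coloring just before $e$. It answers the filter's instance queries as follows.
\begin{itemize}
\item To find whether $x$ is colored, and with which color, it reads the marks of the slots $(j,x)$ that precede $e$. It calls $\Accepted$ on the active ones.
\item To find whether $c\in L(x)$, it tests whether $c_{(j,y)}=c$ for each slot $(j,y)$ that precedes $e$ and has $y\in\Gamma(x)$. It calls $\Accepted$ on those that match.
\end{itemize}
Results are cached during the current query. Calls go only to earlier slots. By induction, $\Accepted(e)$ agrees with the global algorithm.

On query $v$, the LCA makes \emph{root queries} of the first kind, placed after the last slot of round $K$. If $v$ is colored, it returns that color. Otherwise it explores $\mathcal C_v$, learns the colors on its boundary, and runs the completion phase on $\mathcal C_v$. The number $N_*$ of root queries satisfies $N_*\le1+\Delta|\mathcal C_v|$.

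\begin{proof}[Proof of Theorem~\ref{thm:lca}]
Exactness follows from Theorem~\ref{thm:correct}, so it remains to bound the cost.

For each active slot $e$, let $N_e$ be the variable $N$ of its filter run in the global algorithm. Let $\mathcal O$ be the set of slots on which the LCA calls $\Accepted$. Let $M_i$ be the number of these in round $i$, and let $N_i$ be the sum of their values $N_e$. Put $a_i=2^{i-K}\le1$ and
\[
Y_1=\sum_{i=1}^K a_i\Big(\frac{N_i}C-M_i\Big),\qquad
Y_2=\sum_{i=1}^K a_iM_i-\frac1{2C}\Big(\sum_{i=1}^K a_iN_i+N_*\Big).
\]
The first claim below says that the opened slots make few queries. The second says that these queries open few slots.

\begin{claim}\label{cl:seeds}
$\E\,\e^{Y_1}\le1$.
\end{claim}

\begin{claim}\label{cl:marks}
$\E\,\e^{Y_2}\le1$.
\end{claim}

By Cauchy--Schwarz and Markov's inequality, $Y_1+Y_2<2t$ with probability at least $1-\e^{-t}$. Since $Y_1+Y_2=(\sum_ia_iN_i-N_*)/(2C)$, on this event
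\[
\sum_iN_i\le2^{K-1}(N_*+4Ct).
\]
By Theorem~\ref{thm:correct}, $|\mathcal C_v|<t$ with probability at least $1-\e^{-t}$, and then $N_*\le1+\Delta t$. Also $2^K=(2\Delta)^{O(1)}$. The LCA reads $O(N_*+\sum_iN_i)$ adjacency lists, so it makes $(2\Delta)^{O(1)}t$ probes.

The completion phase needs no new probes. Given $|\mathcal C_v|<t$, its cost variables $N$ form a sum over fewer than $t$ vertices of conditionally $O(1)$-light terms. This sum is $O(t)$ with probability at least $1-\e^{-t}$. The time is therefore polynomial in $\Delta$ and $t$. Replacing $t$ by $t+\ln3$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:seeds}]
Fix all marks. For an active slot $e$ of round $i$, put $f_e=\exp(a_i(N_e/C-1))$. This is a function of the seed of $e$ and the seeds of earlier slots. The earlier seeds determine the valid instance given to the filter. So by~\eqref{eq:light},
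\[
z_e=\E[f_e\mid\text{earlier seeds}]\le1.
\]
Let $g_e=f_e/z_e\ge f_e$. For fixed earlier seeds, $g_e$ has mean $1$ over the seed of $e$.

Fix a set $O$ of active slots. The random variable $\mathbf 1[\mathcal O=O]\prod_{e\in O}f_e$ depends only on the seeds in $O$. Indeed, it can be computed by running the local procedure and aborting if a slot outside $O$ is called. Integrating out the other seeds, from the last to the first, gives
\[
\E\Big[\mathbf 1[\mathcal O=O]\prod_{e\in O}f_e\Big]
=\E\Big[\mathbf 1[\mathcal O=O]\prod_{e\in O}f_e\prod_{e\notin O}g_e\Big]
\le\E\Big[\mathbf 1[\mathcal O=O]\prod_{e}g_e\Big],
\]
where the products run over active slots. Summing over $O$ yields $\E\,\e^{Y_1}\le\E\prod_eg_e=1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:marks}]
Fix all seeds. The procedure then learns about marks only by reading them or by testing them against a color. A slot joins $\mathcal O$ the first time such an inspection shows that it is active.

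Consider a slot not yet in $\mathcal O$. Given the history, its mark has the original law conditioned on a set of values that contains $0$. So it is active with probability at most $p$. It equals a given color with probability at most $(p/q)/(1-p)\le2p/q$.

Suppose that an inspection of a slot in round $j$ adds it to $\mathcal O$ with conditional probability at most $\pi$, and let $B$ be the indicator of this event. Since $a_j\le1$,
\[
\E\big[\e^{a_jB}\mid\text{history}\big]\le1+\pi(\e^{a_j}-1)\le\e^{2a_j\pi}.
\]
Charge $2a_j\pi$ to this inspection, where $\pi=p$ for a read and $\pi=2p/q$ for a test. Then $\exp(\sum_ja_jM_j-\text{total charge})$, computed along the run, is a supermartingale.

A query made in round $i$ inspects, in each round $j\le i$, either one slot by a read or at most $\Delta\le q$ slots by tests. Its charge is at most
\[
4p\sum_{j\le i}a_j\le8pa_i=\frac{a_i}{2C}.
\]
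At most $N_i$ queries are made by slots of round $i$, and root queries count as round $K$, where $a_K=1$. The claim follows from Fatou's lemma.
\end{proof}

\section{Local Uniformity for Lazy Proposals}\label{sec:lu}

Let $I=(U,L)$ be valid and let $\theta\in[0,1]$. In a \emph{lazy proposal with activeness $\theta$}, each vertex of $U$ independently takes the value $0$ with probability $1-\theta$, and otherwise takes a uniform color in $[q]$. The proposal \emph{passes} if each colored vertex has a color from its list and no two adjacent vertices have the same color in $[q]$.

Let $Z_\theta(I)$ be the probability of passing. This is a polynomial in $\theta$, positive on $[0,1]$, with $Z_0(I)=1$. Let $\nu_I$ be the law of the proposal conditioned on passing. At $\theta=1$, it is uniform on the list colorings of $I$. We usually omit $\theta$ from the notation.

For $v\in U$ and $c\in[q]$, define
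\begin{equation}\label{eq:w}
w_{I,v}(c)=\mathbf 1[c\in L(v)]\,\frac{Z(I^{v,c})}{Z(I^{v,0})},
\qquad
\zeta_{I,v}=\frac{Z(I)}{Z(I^{v,0})}=1-\theta+\frac\theta q\sum_{c\in[q]}w_{I,v}(c).
\end{equation}
The last equality follows by conditioning on the proposal of $v$. The number $w_{I,v}(c)$ is the probability under $\nu_{I^{v,0}}$ that $c$ is \emph{available} at $v$, meaning that it lies in $L(v)$ and no neighbor uses it. In particular, $w_{I,v}(c)\le1$ and $\zeta_{I,v}\le1$. The marginal of $\nu_I$ at $v$ is
\begin{equation}\label{eq:marg}
\nu_{I,v}(0)=\frac{1-\theta}{\zeta_{I,v}},\qquad
\nu_{I,v}(c)=\frac{\theta\,w_{I,v}(c)}{q\,\zeta_{I,v}}\quad(c\in[q]).
\end{equation}

The next theorem is the only place where the particular form of Condition $(\star)$ is used.

\begin{theorem}[local uniformity]\label{thm:lu}
Under Condition $(\star)$, there is $\gamma=\gamma(\delta)>0$ such that for every valid $I$, every $v\in U$ and every $\theta\in[0,1]$,
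\[
\zeta_{I,v}\ge\frac{d_I(v)}q+2\gamma .
\]
\end{theorem}

\begin{proof}
Write $d=d_I(v)$ and $\ell=|L(v)|$. Let $W=\sum_cw_{I,v}(c)\le q$ be the expected number of available colors. By~\eqref{eq:w}, $\zeta_{I,v}\ge W/q$. It suffices to show that $W-d\ge2\gamma q$.

In case (a), $W\ge\ell-d\ge q-\Delta$. Hence $W-d\ge q-2\Delta\ge\frac{\delta}{2+\delta}q$.

In case (b), sample from $\nu_{I^{v,0}}$ and condition on all vertices outside $\Gamma(v)$. The neighbors of $v$ are pairwise nonadjacent, so they become independent. A neighbor $x$ has $k\ge q-\Delta+1$ colors still open to it, and takes each with probability $\theta/((1-\theta)q+\theta k)\le1/k$. So its probabilities $p_x(c)$ are all at most $s=1/(q-\Delta+1)$.

We have $\ln(1-p_x(c))\ge-p_x(c)/(1-s)$ and $\sum_cp_x(c)\le1$. By the AM--GM inequality, the conditional expected number of available colors is
\[
\sum_{c\in L(v)}\prod_{x}(1-p_x(c))\ge\ell\exp\Big(-\frac d{(1-s)\ell}\Big).
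\]
Let $\alpha=\alpha^*+\delta$. Validity gives $d/\ell\le d/(q-\Delta+d)\le\Delta/q\le1/\alpha$. Choose $\Delta_0(\delta)$ so that $s\le\delta/\alpha$, that is, $(1-s)\alpha\ge\alpha^*$. Then the exponential is at least $\e^{-1/\alpha^*}=1/\alpha^*$. Since $\ell\ge q-\Delta\ge(1-1/\alpha^*)q$,
\[
W-d\ge\ell\Big(\frac1{\alpha^*}-\frac1\alpha\Big)\ge\Big(1-\frac1{\alpha^*}\Big)\Big(\frac1{\alpha^*}-\frac1\alpha\Big)q.\qedhere
\]
\end{proof}

\section{Filtering with Local Uniformity}\label{sec:filter}

We now prove Theorem~\ref{thm:filter}, with $\gamma$ taken from Theorem~\ref{thm:lu}. Since $\zeta_{I,v}\le1$, we have $\gamma\le1/2$ and $d_I(v)+2\gamma q\le q$. Put
\[
m_I(v)=d_I(v)+\gamma q,\qquad\Lambda=2\gamma^{-3},\qquad\kappa=\e^{-\Lambda}.
\]
Our goal is a coin of bias $\kappa\,w_{I,v}(c)$. We obtain it by integrating a derivative in $\theta$.

\subsection{A recursion for the derivative}\label{sec:recursion}

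For $a,b\in[q]\cup\{0\}$, define
\[
D_{I,v}(a,b)=\frac{\partial}{\partial\theta}\ln\frac{Z(I^{v,a})}{Z(I^{v,b})}.
\]
For $u\in\Gamma(v)\cap U$, the \emph{hybrid} $J=J(I,v,a,b,u)$ is the following instance. Delete $v$, remove $a$ from the lists of its neighbors smaller than $u$, and remove $b$ from the lists of its neighbors larger than $u$.

The hybrid is valid. The vertex $u$ has lost a neighbor but no color, so $J$ remains valid if any one color $c$ is removed from the list of $u$. Write $w=w_{J,u}$ and $\zeta=\zeta_{J,u}$. Theorem~\ref{thm:lu}, applied after removing $c$, gives
\begin{equation}\label{eq:zc}
\zeta\ \ge\ \zeta^c:=\zeta-\frac{\theta\,w(c)}q\ \ge\ \frac{d_J(u)}q+2\gamma\qquad(c\in[q]).
\end{equation}
For $c\in[q]$, define
\begin{equation}\label{eq:RS}
R_u(c)=\frac{m_J(u)\,w(c)}{q\,\zeta^c}\le1-\gamma,
\qquad
S_u(c)=\frac{\gamma^2\,w(c)}{\zeta^c\,\zeta}\le\frac14,
\end{equation}
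and set $R_u(0)=S_u(0)=0$. The first bound holds because $R_u(c)\le1-\gamma q/(d_J(u)+2\gamma q)$ and $d_J(u)+2\gamma q\le q$. The second follows from $\zeta\ge\zeta^c\ge2\gamma$.

To \emph{refresh} $a$ at $(J,u)$ means to keep it with probability $\theta R_u(a)$, and otherwise to replace it by a sample from $\nu_{J,u}$.

\begin{lemma}\label{lem:recursion}
For each $u\in\Gamma(v)\cap U$, let $J$ be the corresponding hybrid, and let $a',b'$ be the results of refreshing $a,b$ at $(J,u)$. Then
\[
D_{I,v}(a,b)=-\sum_{u\in\Gamma(v)\cap U}\left(\frac{S_u(a)-S_u(b)}{\gamma^2q}+\frac{\E\,D_{J,u}(a',b')}{m_J(u)}\right).
\]
\end{lemma}

\begin{proof}
By continuity, we may assume $\theta>0$. Let $\pi_u(c)=\nu_{J,u}(c)$ for $c\in[q]$, and let $\pi_u(0)=0$. Removing $c$ from the list of $u$ multiplies $Z(J)$ by $1-\pi_u(c)$. Pass from $I^{v,b}$ to $I^{v,a}$ one neighbor at a time, in increasing order. The ratios telescope, giving
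\begin{equation}\label{eq:telescope}
\frac{Z(I^{v,a})}{Z(I^{v,b})}=\prod_u\frac{1-\pi_u(a)}{1-\pi_u(b)}.
\end{equation}

Fix $u$. Put $y(c)=\partial_\theta\ln Z(J^{u,c})$ and $\bar y=\sum_{c=0}^q\nu_{J,u}(c)\,y(c)$. Differentiate the identity
\[
Z(J)=(1-\theta)Z(J^{u,0})+\frac\theta q\sum_{c\in L(u)}Z(J^{u,c}).
\]
Using $\frac1q\sum_cw(c)=(\zeta-1+\theta)/\theta$, we obtain
\[
\partial_\theta\ln Z(J)=\frac{-1+\frac1q\sum_cw(c)}\zeta+\bar y=\frac1\theta-\frac1{\theta\zeta}+\bar y.
\]
For $a\in L(u)$, we have $\pi_u(a)=\theta Z(J^{u,a})/(qZ(J))$. Therefore
\[
\partial_\theta\ln\pi_u(a)=\frac1{\theta\zeta}+y(a)-\bar y,
\qquad
\frac{\pi_u(a)}{1-\pi_u(a)}=\frac{\theta\,w(a)}{q\,\zeta^a}.
\]
Multiplying these two expressions gives
\begin{equation}\label{eq:onefactor}
-\partial_\theta\ln(1-\pi_u(a))=\frac{S_u(a)}{\gamma^2q}+\frac{\theta R_u(a)\,(y(a)-\bar y)}{m_J(u)}.
\end{equation}
If $a=0$ or $a\notin L(u)$, both sides of~\eqref{eq:onefactor} vanish, so it holds for all $a$.

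By the definition of refreshing, $\theta R_u(a)(y(a)-\bar y)=\E\,y(a')-\bar y$. Subtract the same identity for $b$, and note that $y(a')-y(b')=D_{J,u}(a',b')$. Summing over $u$ and using~\eqref{eq:telescope} proves the lemma.
\end{proof}

\subsection{Construction of the coins}\label{sec:coins}

We define two mutually recursive procedures. The procedure $\Pass(I,v,c,\theta)$ will have bias $\kappa\,w_{I,v}(c)$, and $\Walk$ will estimate $D_{I,v}$. All calls use fresh randomness.

\paragraph{Derived coins:}
The \emph{degree coin} at $(I,v)$ has bias $m_I(v)/(2q)$. With probability $1/2$, it tosses a coin of bias $\gamma$. Otherwise it picks a uniform $k\in[q]$ and reports whether $v$ has a $k$-th neighbor that lies in $U$.

Suppose that $\Pass(J,u,\cdot,\theta)$ has the intended bias. We then obtain the following.
\begin{itemize}
\item \emph{Bias $\kappa\zeta$.} With probability $1-\theta$, toss a coin of bias $\kappa$. Otherwise pick a uniform $c'\in[q]$ and call $\Pass(J,u,c',\theta)$. Returning $0$ whenever $c'=c$ gives bias $\kappa\zeta^c$ instead.
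\item \emph{A sample from $\nu_{J,u}$.} Repeat the experiment of bias $\kappa\zeta$ until it succeeds. Return $0$ if the successful trial took the first branch, and its color $c'$ otherwise. This is correct by~\eqref{eq:marg}, and each trial succeeds with probability at least $2\gamma\kappa$.
\item \emph{Biases $R_u(c)$ and $S_u(c)$.} Write
\[
R_u(c)=\frac{\kappa w(c)\cdot m_J(u)/(2q)}{\kappa\zeta^c\cdot\frac12},
\qquad
S_u(c)=\frac{\kappa w(c)\cdot\kappa\gamma^2}{\kappa\zeta^c\cdot\kappa\zeta}.
\]
Each numerator and denominator is a product of two biases that we can already toss. By~\eqref{eq:zc} and~\eqref{eq:RS}, Lemma~\ref{lem:ratio} applies with $\eta=\gamma^2\kappa^2$.
\end{itemize}
If a call of $\Pass$ counts as one step, each of these takes an $O(1)$-light number of steps. The same is then true of refreshing a color.

\paragraph{The procedure $\Walk(I,v,a,b,\theta)$:}
Repeat the following iteration until it returns.
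\begin{enumerate}
\item Declare the iteration \emph{final} with probability $\gamma/(1+\gamma)$.
\item Pick a uniform $k\in[q]$. Call the iteration a \emph{hit} if $v$ has a $k$-th neighbor $u$ and $u\in U$. On a hit, let $J=J(I,v,a,b,u)$.
\item If it is final and not a hit, return $0$.
\item If it is final and a hit, toss coins of biases $S_u(b)$ and $S_u(a)$, and return the first outcome minus the second.
\item If it is a hit and not final, refresh $a,b$ to $a',b'$ at $(J,u)$, and return $-\Walk(J,u,a',b',\theta)$.
\end{enumerate}

\paragraph{The procedure $\Pass(I,v,c,\theta)$:}
If $c\notin L(v)$, return $0$. Otherwise proceed as follows.
\begin{enumerate}
\item Draw a Poisson process of rate $2\Lambda$ on $[0,\theta]$.
\item For each point $s$, let $\xi_s$ be the product of the degree coin at $(I,v)$ and $\Walk(I,v,c,0,s)$. The point \emph{objects} with probability $(1-\xi_s)/2$.
\item If some point objects, return $0$. Otherwise return a coin of bias $\e^{-\Lambda(1-\theta)}$.
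\end{enumerate}

\subsection{Analysis of the coins}

A \emph{step} is one basic operation, one neighbor probe, the formation of one hybrid, or one instance query to the current instance.

\begin{lemma}\label{lem:main}
For every valid $I$, $v\in U$, $c\in[q]$ and $\theta\in[0,1]$, the procedure $\Pass(I,v,c,\theta)$ returns $1$ with probability $\kappa\,w_{I,v}(c)$. Its total number of steps, including all recursive calls, is $O(1)$-light.
\end{lemma}

We first derive the filter from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Query whether $v\in U$, and return $0$ if not. Otherwise take $\theta=1$. By~\eqref{eq:marg} and Theorem~\ref{thm:lu},
\[
\gamma q\,\mu_{I,v}(c)=\frac{\gamma\cdot\kappa w_{I,v}(c)}{\kappa\zeta_{I,v}}\le\frac12,
\qquad\kappa\zeta_{I,v}\ge2\gamma\kappa.
\]
Lemma~\ref{lem:ratio} tosses this coin using calls of $\Pass$. By Lemmas~\ref{lem:compose} and~\ref{lem:main}, the number $N$ of steps is $O(1)$-light.

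It remains to implement queries to hybrids. Represent the current instance by the input $I$ and a stack of at most $N$ records $(v',a,b,u)$, one for each hybrid on the current recursion path. A vertex $x$ is present if it is present in $I$ and is not the vertex $v'$ of any record. A color $c'$ is in its list if it is in its list in $I$ and no record removes it. A record removes $c'$ exactly when $x\in\Gamma(v')$ and either $c'=a$ and $x<u$, or $c'=b$ and $x>u$.

Thus each step needs at most one query to $I$, together with $O(N)$ operations and pair probes. Each pair probe involves a vertex $v'$ on which an earlier step made a neighbor probe. This gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
A call of $\Walk$ on $I$ invokes $\Walk$ and $\Pass$ only on valid instances with fewer vertices. A call of $\Pass$ on $I$ invokes only $\Walk$ on $I$. So we may argue by induction on $|U|$, and the lemma follows from the next two claims.
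\end{proof}

\begin{claim}\label{cl:bias}
Both procedures terminate almost surely. The output of $\Walk(I,v,a,b,\theta)$ lies in $\{-1,0,1\}$ and has mean $\gamma^3q\,D_{I,v}(a,b)/m_I(v)$. The procedure $\Pass(I,v,c,\theta)$ has bias $\kappa\,w_{I,v}(c)$. Each of its two output values has probability either $0$ or at least $\kappa^2$.
\end{claim}

\begin{claim}\label{cl:time}
There are constants $A,B\ge1$ and $\lambda>0$, depending only on $\gamma$, such that the number $T$ of steps of $\Pass(I,v,c,\theta)$ satisfies
\[
\E\,\e^{\lambda T}\le1+F(\theta),\qquad\text{where }F(\theta)=\lambda A\e^{B\theta}\le1.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:bias}]
By induction, the derived coins on every hybrid are correct and terminate. Write $m=m_I(v)$. An iteration of $\Walk$ ends the loop with probability
\[
\frac{\gamma+d_I(v)/q}{1+\gamma}=\frac m{(1+\gamma)q}.
\]
So for each $u\in\Gamma(v)\cap U$, the loop ends in a final hit on $u$ with probability $\gamma/m$, and in a non-final hit on $u$ with probability $1/m$. By induction, the mean output is
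\[
-\frac1m\sum_u\left(\gamma\big(S_u(a)-S_u(b)\big)+\frac{\gamma^3q\,\E\,D_{J,u}(a',b')}{m_J(u)}\right).
\]
By Lemma~\ref{lem:recursion}, this equals $\gamma^3q\,D_{I,v}(a,b)/m$. If $v$ has no neighbor in $U$, both sides are $0$, which covers the base case.

Now let $c\in L(v)$, and let $D_s$ denote $D_{I,v}(c,0)$ at activeness $s$. The degree coin has bias $m/(2q)$, so $\E\,\xi_s=\gamma^3D_s/2=D_s/\Lambda$. The objecting points therefore form a Poisson process of intensity $\Lambda-D_s$. Since $Z_0\equiv1$, the bias of $\Pass$ is
\[
\e^{-\Lambda(1-\theta)}\exp\Big(-\int_0^\theta(\Lambda-D_s)\,ds\Big)
=\kappa\,\frac{Z_\theta(I^{v,c})}{Z_\theta(I^{v,0})}=\kappa\,w_{I,v}(c).
\]
Finally, $|\xi_s|\le1$ implies $|D_s|\le\Lambda$, so $w_{I,v}(c)\ge\kappa$. The bias thus lies in $[\kappa^2,\kappa]$, and $1-\kappa\ge\kappa^2$. If $c\notin L(v)$, the output is always $0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:time}]
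Let $N_s$ be the number of steps spent on one Poisson point $s$, where each call of $\Pass$ counts as a single step. Over the whole recursion of $\Walk$, the iterations stop at the first final one, so their number is geometric with parameter $\gamma/(1+\gamma)$. Each iteration uses $O(1)$ derived coins and samples. By Claim~\ref{cl:bias} and Lemma~\ref{lem:compose}, $N_s$ is $C_1$-light for a constant $C_1=C_1(\gamma)\ge1$, uniformly over all inputs.

Let the constant $C_2\ge1$ bound the number of steps of $\Pass$ that are not spent on points. Set
\[
A=4C_2,\qquad B=32\Lambda C_1/\kappa^2,
\]
and choose $\lambda>0$ so small that $2C_1F(1)/\kappa^2\le1$.

Every call of $\Pass$ made for the point $s$ has activeness $s$ and a smaller instance. Let $T'$ be its number of steps. By induction, $\E[\e^{\lambda T'}-1]\le F(s)$. Each possible output has probability at least $\kappa^2$, so
\[
\E\big[\e^{\lambda T'}\mid\text{output}\big]\le1+F(s)/\kappa^2\le\exp\big(F(s)/\kappa^2\big).
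\]
The computation for the point $s$ depends on these calls only through their outputs. Condition on its own randomness and on all of these outputs. Then $N_s$ is fixed, and the costs of the calls are independent, each conditioned on its own output.

Let $T_s$ be the full cost of the point $s$. Since $\lambda\le F(s)$ and $2F(s)/\kappa^2\le1/C_1$, inequality~\eqref{eq:light} gives
\[
\E\,\e^{\lambda T_s}\le\E\exp\big(2F(s)N_s/\kappa^2\big)\le\exp\big(2C_1F(s)/\kappa^2\big)\le1+4C_1F(s)/\kappa^2.
\]
The exponential formula for Poisson processes now yields
\[
\ln\E\,\e^{\lambda T}\le\lambda C_2+2\Lambda\int_0^\theta\frac{4C_1F(s)}{\kappa^2}\,ds
\le\frac{F(\theta)}4+\frac{8\Lambda C_1}{\kappa^2B}F(\theta)=\frac{F(\theta)}2.
\]
Since $F(\theta)\le1$, we conclude that $\E\,\e^{\lambda T}\le1+F(\theta)$. In particular, $T$ is $(1/\lambda)$-light.
\end{proof}

\end{document}
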